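# Topological defect formation from volume averages: control of quantum corrections for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single inhomogeneous classical evolution, followed by a volume average, reproduces the exact quantum dynamics of kink formation at weak coupling. The model is the damped one-component $\varphi^4$ lattice theory in 1+1 dimensions, for which Berges and Roth obtained this procedure as the leading order of a 2PI expansion and tested it against classical simulations. Our error bound vanishes with the coupling and is uniform in the volume and over all times $0\le t<\infty$. It holds for every positive mass and damping rate. The proof represents the quantum state exactly by an inhomogeneous field which obeys the classical equation with a small additional force, and shows that lattice pinning then freezes the kinks. As an application, we obtain the late-time order parameter, two-point function and coarse-grained kink density of the interacting quantum theory.

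## 1 Introduction and outline

A quench into a broken phase amplifies vacuum fluctuations until they form domains separated by topological defects. The process is nonperturbative even at weak coupling $\lambda$, and it is usually computed in the classical-statistical approximation [1]. Rajantie and Tranberg found that the homogeneous 2PI $1/N$ expansion at next-to-leading order misses the defects [2]. Berges and Roth [3] therefore proposed to evolve inhomogeneous correlation functions and to average over the volume afterwards. At leading order this amounts to one classical run. They showed numerically, at one time and for one set of parameters, that the run agrees with the classical ensemble. Quantum corrections were left open.

The question of their size has been approached from several sides. Defect densities have been computed in the free approximation, which ends when the field reaches the minima of the potential [4, 5]. The interacting theory has been simulated with matrix product states [6]. A recent loop analysis of the undamped theory finds corrections to classical-statistical correlators that grow with time [7]. General semiclassical theorems concern a fixed number of degrees of freedom and stop at the Ehrenfest time [8], unless an environment supplies noise [9]. Here that time is of order $\ln(1/\lambda)$, which is just when the defects appear. For the classical Allen–Cahn equation, Hairer, Lê and Rosati proved that fronts form on the zeros of a Gaussian field [10]. We know of no published bound that controls the interacting quantum theory through defect formation and for all later times.

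In this work we prove such a bound for the kink model of Refs. [2, 3]. The exact quantum theory, the classical ensemble and the single volume-averaged run all approach the same explicit limit as $\lambda\to0$, uniformly in time and volume. The error is an inverse power of $\ln(1/\lambda)$.

Several ingredients are borrowed. Flows of smoothed Wigner functions were studied in Ref. [11]. The nonlinear transformation of a Gaussian field goes back to Suzuki and to Kawasaki, Yalabik and Gunton [12], and the arcsine correlator is familiar from Refs. [13, 5]. We use Dafermos' relative energy method [14], energy balance in extended dissipative systems [15], Keener's static barriers [16] and Ushiki's obstruction to saddle connections [17]. The new steps are a volume-independent bound on the quantum force and an all-time freezing estimate which tolerates this force.

Sec. 2 defines the model and states the result. Sec. 3 constructs the exact inhomogeneous field. We follow it through the instability in Sec. 4 and through all later times in Sec. 5. Sec. 6 compares the three averages, and Sec. 7 concludes. Two appendices contain the calculation of the force and of the barrier.

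## 2 Kinks in the damped scalar model

We consider a periodic lattice of $L$ sites with unit spacing, forward difference $\nabla$ and Laplacian $\Delta$. As in Refs. [2, 3], damping arises from an expansion factor $a(t)=e^{\gamma t}$:

$$
H(t)=\sum_x\Big\{\frac{\hat\pi_x^2}{2a}+a\Big[\frac12(\nabla\hat\varphi_x)^2-\frac{m^2}{2}\hat\varphi_x^2+\frac{\lambda}{24}\hat\varphi_x^4-J\hat\varphi_x\Big]\Big\}. \tag{1}
$$

The initial state is the free vacuum with frequencies $\omega_k^2=m^2+\hat k^2$, where $\hat k=2\sin(k/2)$. Put $v^2=6m^2/\lambda$, $\epsilon=1/v$, $j=\epsilon J$ and $u=\varphi/v$. The field equation becomes

$$
\ddot u+\gamma\dot u=\Delta u+m^2(u-u^3)+j , \tag{2}
$$

and $[\hat u_x,\dot{\hat u}_y]=i\hbar_t\delta_{xy}$ with $\hbar_t=\epsilon^2e^{-\gamma t}$. We use the energy density

$$
e=\tfrac12\dot u^2+\tfrac12(\nabla u)^2+\mathcal V(u),\qquad \mathcal V(u)=\tfrac{m^2}{4}(1-u^2)^2 .
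$$

Three descriptions will be compared.

1. The exact quantum expectation value $\langle\cdots\rangle$.
2. The classical-statistical average $\langle\cdots\rangle_{\rm cl}$ over solutions of (2), with initial data drawn from the vacuum Wigner function.
3. A single solution $\chi/v$ of (2). The initial Fourier modes of $\chi$ and $\dot\chi$ have fixed moduli $(2\omega_k)^{-1/2}$ and $(\omega_k/2)^{1/2}$. Their phases are uniform and independent up to the reality condition, with random signs for real modes. An observable is averaged over $V$ consecutive translates, which we denote by $\langle\cdots\rangle_V$.

For $J=0$ the third description is the leading order of Ref. [3], with statistical propagator $F(t,t';x,y)=\chi_x(t)\chi_y(t')$. There the initial value of $\partial_tF$ is set to zero. We keep the value $\dot\chi_x\chi_y$, which vanishes on average and is needed for the equivalence with one classical trajectory.

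Ref. [3] argues from translation invariance that the volume-averaged description is exact before truncation. For these initial data the argument does not apply. A centered Gaussian state with $F=\chi_x\chi_y$ has fourth moment $3\chi_x^4$. In a large volume this averages to $9\langle\hat\varphi^2\rangle^2$, whereas the vacuum has $3\langle\hat\varphi^2\rangle^2$. Agreement with the quantum theory must therefore come from the dynamics.

The relevant growth rate $\sigma$ and domain size $\ell$ are

$$
\kappa=\sqrt{m^2+\gamma^2/4},\qquad \sigma=\kappa-\frac\gamma2,\qquad \ell^2=\frac{\ln(6m^2/\lambda)}{\sigma\kappa}. \tag{3}
$$

With $\mathcal N=[(\sigma+\gamma)^2+m^2]/(8m\kappa^2)$, we define the formation time $t_*$, the bias $b$ and the growth factor $\tau$ by

$$
\epsilon^2e^{2\sigma t_*}=\frac{\sqrt{2\pi}\,\ell}{\mathcal N},\qquad b=\frac{J}{2\kappa\sigma}\Big(\frac{\sqrt{2\pi}\,\ell}{\mathcal N}\Big)^{1/2},\qquad \tau(t)=e^{\sigma(t-t_*)} . \tag{4}
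$$

Thus $t_*=\kappa\ell^2/2+O(\ln\ell)$, and $\epsilon=e^{-\sigma\kappa\ell^2/2}$ is smaller than any power of $e^{-\ell}$. Let $g$ be the Gaussian field with mean $b$ and covariance

$$
K(x)=\sum_{n\in\mathbb Z}e^{-(x+nL)^2/2\ell^2}.
$$

Let $h(s)=s+O(s^3)$ be the odd analytic function for which $y(t)=h(se^{\sigma t})$ solves $\ddot y+\gamma\dot y=m^2(y-y^3)$. It parametrizes the unstable manifold of $y=0$ and satisfies

$$
\sigma^2s^2h''+m^2sh'=m^2(h-h^3). \tag{5}
$$

For $s\ne0$ the energy of $y$ lies below $\mathcal V(0)$. Hence $y$ keeps its sign and converges exponentially to $\pm1$. It follows that $h^{(n)}$ and $s^nh^{(n)}$ are bounded for $n\le3$, that $|h''(s)|\le C|s|$, and that for some $\nu>0$

$$
|h(s)-\operatorname{sgn}s|+|sh'(s)|\le C(1+|s|)^{-\nu}. \tag{6}
$$

As observables we take $\Phi[u]=\Phi(u_{x_1},\dots,u_{x_n})$, where $\Phi$ is smooth with bounded second and third derivatives. This includes the one- and two-point functions. Set

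$$
G(t)=\mathbb E\,\Phi[h(\tau(t)g)].
$$

**Theorem.** *Fix $m,\gamma,b_0>0$. There is $\alpha>0$ such that, for all sufficiently small $\lambda$, all $|b|\le b_0$ and all $L\ge V\ge\ell^2$,*

$$
\sup_{t\ge0}\Big\{\big|\langle\Phi[\hat\varphi(t)/v]\rangle-G(t)\big|+\big|\langle\Phi[\varphi(t)/v]\rangle_{\rm cl}-G(t)\big|+\mathbb E\big|\langle\Phi[\chi(t)/v]\rangle_V-G(t)\big|\Big\}\le C\ell^{-\alpha}. \tag{7}
$$

*The constant $C$ depends only on $m,\gamma,b_0$ and the function $\Phi$. The last expectation is over the initial phases.*

**Corollary.** *Uniformly for $t\ge2t_*$ and $|x|\le L/2$, the quantum theory satisfies*

$$
\frac{\langle\hat\varphi\rangle}{v}=\operatorname{erf}\frac{b}{\sqrt2}+O(\ell^{-\alpha}),\qquad
\frac{F(t,t;x)}{v^2}\Big|_{J=0}=\frac2\pi\arcsin e^{-x^2/2\ell^2}+O(\ell^{-\alpha}). \tag{8}
$$

*For $\ell^{1-\alpha}\ll x\ll\ell$,*

$$
1-\frac{\langle\hat\varphi_0\hat\varphi_x\rangle}{v^2}=2n_{\rm kink}\,x\,[1+o(1)],\qquad
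n_{\rm kink}=\frac{e^{-b^2/2}}{\pi}\sqrt{\frac{\sigma\kappa}{\ln(6m^2/\lambda)}} . \tag{9}
$$

The linear cusp (9) is the position-space form of the $p^{-2}$ tail by which Refs. [2, 3] identify kinks. Their fit parameter for the density is here a computed quantity.

In the proofs, $\|\cdot\|_p$ is the $L^p$ norm of a translation-invariant random field at one site. Positive constants $c,C$ may change from line to line and never depend on $\lambda,L,V$ or $t$. The exponent $\alpha$ is decreased finitely many times.

## 3 Quantum theory: an exact inhomogeneous field

**Proposition 1.** *For every $\lambda>0$, $J$, $L$ and $t_1\ge0$ there is a translation-invariant random field $X(t)$ solving*

$$
\ddot X+\gamma\dot X=\Delta X+m^2(X-X^3)+j+\xi . \tag{10}
$$

*At each time, $X(t)$ is distributed as the commuting operators $\hat u_x(t)$ plus an independent centered Gaussian field. The variance of the latter is at most $C\epsilon^2e^{Ct_1}$ per site. If $\epsilon,|J|\le1$, the force obeys*

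$$
\|\xi(t)\|_2\le\begin{cases}C\epsilon^2e^{Ct_1},&t<t_1,\\ C\epsilon\,e^{-\gamma t/2},&t>t_1,\end{cases} \tag{11}
$$

*with $C$ depending only on $m$ and $\gamma$.*

The Gaussian is known explicitly, so all equal-time quantum moments are recovered from $X$ by subtracting Wick contractions. No fluctuation is counted twice.

*Proof.* Write $w=\dot u$. Let $A$ be the matrix of the linearized flow, $A(u,w)=(w,(\Delta+m^2)u-\gamma w)$, and define

$$
\Sigma(t)=\frac{\hbar_t}{2}\begin{pmatrix}1&-\gamma/2\\-\gamma/2&1+\gamma^2/4\end{pmatrix}\quad(t\ge t_1),\qquad
\Sigma(t)=e^{(t-t_1)A}\,\Sigma(t_1)\,e^{(t-t_1)A^T}\quad(t\le t_1). \tag{12}
$$

The first matrix acts site by site. Since $e^{tA}$ multiplies the symplectic form by $e^{-\gamma t}$, $\Sigma(t)$ is always the covariance of a pure Gaussian state for the commutator $\hbar_t$. Its norm is at most $C\epsilon^2e^{Ct_1}$.

Let $W$ be the exact Wigner function and $\mathcal G_\Sigma$ the centered Gaussian density with covariance $\Sigma$. Then $Q^0=\mathcal G_\Sigma*W$ is proportional to the overlap with a displaced pure state, so it is a probability density. Consequently $Q=\mathcal G_\Sigma*Q^0=\mathcal G_{2\Sigma}*W$ is smooth and strictly positive. Appendix A shows that

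$$
\partial_tQ+\partial_u\!\cdot(wQ)+\partial_w\!\cdot\big([\Delta u+m^2(u-u^3)+j-\gamma w+\xi]\,Q\big)=0, \tag{13}
$$

where $\xi(t,u,w)$ is translation covariant, smooth in $(u,w)$, piecewise continuous in $t$, and satisfies (11) in $L^2(Q)$.

We now use Ref. [18], Proposition 8.1.8. Suppose that a weakly continuous family of probability measures solves a continuity equation on a finite time interval. Suppose also that the velocity is locally bounded and locally Lipschitz in space, uniformly on that interval, and has finite time-integrated mean modulus. Then almost every trajectory exists on the whole interval, and the flow transports the measures. These conditions hold for (13), by the moment bounds in Appendix A. The trajectories with initial law $Q(0)$ define $(X,\dot X)$. The $u$-marginal of $Q$ gives the stated distribution. ∎

## 4 Growth and saturation of the instability

From now on $X$ denotes any of three fields: the field of Proposition 1 with $t_1=\ell$, or one of the classical fields $\varphi/v$ and $\chi/v$ with $\xi=0$. In each case $\mathbb Ee$ is locally bounded in time. By (4) and (11),

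$$
\int_0^\infty\big(\tau^{-1}\|\xi\|_2+\|\xi\|_2^2\big)\,dt\le C/\ell . \tag{14}
$$

Indeed, the first term contributes at most $\epsilon e^{C\ell}$ for $t<\ell$ and $C\ell^{1/2}e^{-\sigma\ell}$ for $t>\ell$. The second contributes $O(\epsilon^2)$.

Let $\zeta$ solve the linear equation $\ddot\zeta+\gamma\dot\zeta=(\Delta+m^2)\zeta+j$ with the initial data of $X$. Put $g^*=\zeta(t_*)$ and $r=\tau^{3/4}+\tau$.

**Lemma 2.** *For $0\le t\le2t_*$ and every finite $p$,*

$$
\|\zeta\|_p+\|\dot\zeta\|_p\le C_p\,r,\qquad \|\nabla\zeta\|_p+\|\dot\zeta-\sigma\zeta\|_p\le C_p\,r/\ell . \tag{15}
$$

*For every bounded $C^3$ function $\Psi$ of the field at $n$ sites,*

$$
|\mathbb E\Psi[g^*]-\mathbb E\Psi[g]|\le C_n\|\Psi\|_{C^3}\,\ell^{-1/2}. \tag{16}
$$

*Proof.* Let $f_k$ and $\tilde f_k$ solve $\ddot f+\gamma\dot f=(m^2-\hat k^2)f$ with initial data $(1,0)$ and $(0,1)$. For small $k$, put $\kappa_k=(\kappa^2-\hat k^2)^{1/2}$ and $\sigma_k=\kappa_k-\gamma/2=\sigma-k^2/2\kappa+O(k^4)$. Then

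$$
f_k=\frac{\sigma_k+\gamma}{2\kappa_k}e^{\sigma_kt}+O(1),\qquad \tilde f_k=\frac{e^{\sigma_kt}}{2\kappa_k}+O(1).
$$

The other modes grow more slowly. So for all $|k|\le\pi$ both functions satisfy

$$
|f|+|\dot f|\le Ce^{(\sigma-ck^2)t},\qquad |\dot f-\sigma f|\le Ck^2e^{(\sigma-ck^2)t}+C. \tag{17}
$$

Consider first the two classical ensembles. The mean of $\zeta$ is

$$
j\int_0^t\tilde f_0\,dt'=b\,\tau+O(j),
$$

and the mean of $\dot\zeta-\sigma\zeta$ is $O(j)$. The power spectrum is $S_k=\epsilon^2(f_k^2/2\omega_k+\omega_k\tilde f_k^2/2)$.

For $t_*/2\le t\le2t_*$ and $L\ge\ell^2$ we have $L^{-1}\sum_kk^{2n}e^{-2ck^2t}\le C_n\ell^{-1-2n}$. With (4) and (17) this gives (15) for $p=2$. For $t\le t_*/2$ all four norms are at most $C\epsilon e^{\sigma t}\le C\ell^{1/2}\tau\le Cr/\ell$. Larger $p$ follow from Gaussianity, or from Khintchine's inequality for the random phases.

For $|k|\le\ell^{-1/2}$, (4) gives

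$$
S_k(t_*)=\sqrt{2\pi}\,\ell\,e^{-k^2\ell^2/2}\big[1+O(k^2\ln\ell+k^4\ell^2+\ell^{-2})\big].
$$

The remaining modes contribute $O(\ell e^{-c\ell})$. By Poisson summation the covariance of $g^*$ is $K+O(1/\ell)$, uniformly in $x$. Interpolating between Gaussian measures proves (16) for the Gaussian ensemble.

For random phases, we replace the independent modes one at a time by Gaussians with the same covariance (Lindeberg's method). The error is at most $C_n\|\Psi\|_{C^3}$ times the sum of their third absolute moments, which is bounded by

$$
C(\ell/L)^{3/2}\sum_ke^{-3ck^2t_*}\le C(\ell/L)^{1/2}\le C\ell^{-1/2}.
$$

The quantum field starts from the Gaussian ensemble plus an independent Gaussian of covariance $2\Sigma(0)$. By (12) and (17), the linear evolution of this addition has size at most $\epsilon e^{C\ell}$ for $t\le\ell$, and $C\tau\ell^{1/2}e^{-\sigma\ell}$ afterwards. Both are $O(r/\ell)$, so (15) and (16) persist. ∎

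Let $0<\beta\le1/20$, and define $T$ by $\tau(T)=\ell^\beta$. Applying (16) to a smooth bump of width $\ell^{-\beta/2}$ gives $\mathbb P(|g^*_x|\le\ell^{-\beta/2})\le C\ell^{-\beta/2}$. The same holds for $g_x$. Hence, by (6), for $y=g_x^*$ or $y=g_x$ and all $\tau\ge\ell^\beta$,

$$
\|h(\tau y)-\operatorname{sgn}y\|_2+\|\tau y\,h'(\tau y)\|_2\le C\ell^{-\alpha}. \tag{18}
$$

**Lemma 3.** *For a sufficiently small fixed $\beta$,*

$$
\sup_{t\le T}\|X(t)-h(\tau(t)g^*)\|_2\le C\ell^{-1/4},\qquad \mathbb E\,e(T)\le C\ell^{-\alpha}. \tag{19}
$$

*Proof.* We work at times with $\tau\le\ell^{1/2}$. By (5), the field $Y=h(\zeta)$ solves (2) with the additional force

$$
{\rm Res}=h''(\zeta)(\dot\zeta^2-\sigma^2\zeta^2)-[\Delta h(\zeta)-h'(\zeta)\Delta\zeta]+j\,[h'(\zeta)-1].
$$

Taylor's formula, $|h''(s)|\le C|s|$, $|j|\le Cr/\ell$ and (15) give $\|{\rm Res}\|_2\le Cr^3/\ell$.

Put $D=X-Y$, $\Pi=\dot D+\gamma D/2$ and $Z=m^2(X^3-Y^3)$. Then

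$$
\dot\Pi=-\tfrac\gamma2\Pi+\Delta D+\kappa^2D-Z+\xi-{\rm Res}.
$$

We use the relative energy

$$
\mathcal E=\mathbb E\big[\tfrac12\Pi^2+\tfrac12(\nabla D)^2+\tfrac12\kappa^2D^2+R\big],\qquad R=m^2\big(\tfrac32Y^2D^2+YD^3+\tfrac14D^4\big),
$$

and note that $R\ge c(Y^2D^2+D^4)$. Here and below, such expressions are differentiated after averaging over the finite lattice and before taking the expectation. Since $\dot R=Z\dot D+m^2\dot Y(3YD^2+D^3)$, summation by parts yields

$$
\dot{\mathcal E}=-\gamma(\mathcal E-\mathbb ER)+\mathbb E\big[2\kappa^2\Pi D-\tfrac\gamma2DZ+m^2\dot Y(3YD^2+D^3)+\Pi(\xi-{\rm Res})\big].
$$

We have $DZ\ge0$ and $2\kappa^2\mathbb E\,\Pi D\le2\kappa(\mathcal E-\mathbb ER)$, and $2\kappa-\gamma=2\sigma$. For any threshold $\theta\ge0$, two applications of Young's inequality give

$$
m^2\dot Y(3YD^2+D^3)\le\sigma R+C\dot Y^2D^2\le2\sigma R+C\theta^2D^2+C\dot Y^4\,\mathbf 1_{|\dot Y|>\theta}.
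$$

Choose $\theta=\min(\theta_0,\ell^\delta r)$, where $\theta_0=\sigma\sup|sh'|+\sup|h'|$ and $\delta>0$ is fixed below. Since $\dot Y=h'(\zeta)\dot\zeta$, the event $|\dot Y|>\theta$ requires $|\dot\zeta-\sigma\zeta|>1$ or $|\dot\zeta|>c\ell^\delta r$. By (15) with large $p$, it has probability at most $C\ell^{-4}$. Therefore

$$
\dot{\mathcal E}\le(2\sigma+C_0\theta^2)\,\mathcal E+C\big(\|\xi\|_2+r^3/\ell\big)\mathcal E^{1/2}+Cr^4/\ell^2, \tag{20}
$$

with $C_0$ independent of $\delta$.

The integral $\Theta=C_0\int_0^t\theta^2dt'$ is at most $C_1[1+\delta\ln\ell+\ln(1+\tau)]$, again with $C_1$ independent of $\delta$. We take $\delta=1/C_1$, so that $e^\Theta\le C\ell(1+\tau)^{C_1}$. Initially $\mathcal E(0)\le Cr(0)^6$. Integrating (20) for $\mathcal E\tau^{-2}e^{-\Theta}$ and using (14), we find

$$
\big(\mathcal E\tau^{-2}e^{-\Theta}\big)^{1/2}\le\frac C\ell\Big[1+\int_0^t\frac{r^3}{\tau}dt'+\Big(\int_0^t\frac{r^4}{\tau^2}dt'\Big)^{1/2}\Big]\le\frac{C(1+\tau)^2}{\ell}.
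$$

Thus $\mathcal E\le C(1+\tau)^{C_1+6}/\ell$. If $\beta(C_1+6)\le1/2$, then $\mathcal E\le C\ell^{-1/2}$ for $t\le T$.

Next, integrate $\partial_t(\zeta/\tau)=(\dot\zeta-\sigma\zeta)/\tau$ from $t_*$. By (15), $\|\zeta-\tau g^*\|_2\le C\ell^{\beta-1}\ln\ell$ for $t\le T$. Since $h$ is Lipschitz, the first claim follows.

At time $T$, (15) and (18) show that $Y-\operatorname{sgn}g^*$, $\dot Y$ and $\nabla Y$ are $O(\ell^{-\alpha})$ in $L^2$. For $\dot Y$ we use that $sh'(s)$ is Lipschitz. Since $Y$ is bounded and $\mathcal E$ controls the means of $D^2$, $\dot D^2$, $(\nabla D)^2$ and $D^4$, the second claim follows. ∎

## 5 Freezing of the kinks

The estimate (20) becomes useless soon after $T$. For later times we show that moving a kink across a site requires a fixed amount of dissipation or forcing. The energy available per site then limits the number of moves, however long one waits.

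A sequence $y_x$ is called static at $x$ if $\Delta y_x=m^2(y_x^3-y_x)$. Appendix B proves the following.

**Lemma 4.** *For every $m>0$ there are a finite interval $I\subset\mathbb Z$ containing $0$ and a sequence $(B_x)_{x\in I}$ which is static at all interior sites. It satisfies $B_0>0$, $B_x<1$ on $I$, and $B_x<-1$ at both endpoints.*

**Lemma 5.** *Let $X$ be a translation-invariant solution of (10) with $\mathbb Ee$ locally bounded in time, and let $|j|$ be sufficiently small. Put $\mathcal K=\mathbb Ee(T)+|j|+\int_T^\infty\|\xi\|_2^2dt$. Then*

$$
\sup_{t\ge T}\mathbb Ee(t)+\mathbb P\big(X_0(t)=0\text{ for some }t\ge T\big)\le C\mathcal K, \tag{21}
$$

*where $C$ depends only on $m$ and $\gamma$.*

*Proof.* The energy balance reads

$$
\partial_t\mathbb E(e-jX)=-\gamma\|\dot X\|_2^2+\mathbb E\,\xi\dot X .
$$

Since $|jX|\le\mathcal V(X)/2+C|j|$, it implies

$$
\sup_{t\ge T}\mathbb Ee(t)+\int_T^\infty\|\dot X\|_2^2\,dt\le C\mathcal K. \tag{22}
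$$

Choose $\delta_0>0$ such that $B<-1-\delta_0$ at the endpoints, and set $q(y)=\operatorname{sgn}(y)\,(|y|-1-\delta_0)_+$. This function is nondecreasing, so $\mathbb E\,q(X)\Delta X\le0$. For $|j|\le2m^2\delta_0$ we also have $q(y)[m^2(y^3-y)-j]\ge2m^2q(y)^2$. Hence, with $q=q(X)$,

$$
\partial_t\mathbb E\big[\dot Xq+\tfrac\gamma2q^2\big]\le\|\dot X\|_2^2-2m^2\|q\|_2^2+\|\xi\|_2\|q\|_2 .
$$

As $q^2\le C\mathcal V$, the boundary terms are controlled by (22). We conclude that

$$
\int_T^\infty\mathbb E\big[\dot X^2+\xi^2+q(X)^2\big]\,dt\le C\mathcal K. \tag{23}
$$

We claim that there is $c_*>0$ with the following deterministic property for all sufficiently small $|j|$. If a solution of (10) satisfies $X(t')\ge B$ on $I$, with equality at some site, then

$$
\sum_{x\in I}\int_{t'}^{t'+1}\big[\dot X_x^2+\xi_x^2+q(X_x)^2\big]\,dt\ge c_* . \tag{24}
$$

Otherwise there is a sequence of solutions for which $j$ and the left side both tend to zero. On $I$, a subsequence converges uniformly over the unit time interval to a constant configuration $y$ with $|y_x|\le1+\delta_0$. Passing to the limit in (10) in the sense of distributions shows that $y$ is static at interior sites. Moreover $y\ge B$, with equality at some site. Equality cannot hold at an endpoint. At an interior site it implies $\Delta y=\Delta B$, and hence equality at both neighbors. It therefore propagates to an endpoint, which is a contradiction.

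By Markov's inequality, $e(T)$ is below a small fixed constant throughout $I$, except with probability $C\mathcal K$. In that case $X(T)$ is close to the same minimum on all of $I$. By symmetry we may take this minimum to be $+1$, so that $X(T)>B$ on $I$. If $X_0$ later vanishes, then $X$ must first touch $B$, and (24) holds at that time. By (23) and Markov's inequality, this has probability at most $C|I|\mathcal K/c_*$. ∎

## 6 Comparison of quantum, ensemble and volume averages

*Proof of the Theorem.* By (14) and (19), $\mathcal K\le C\ell^{-\alpha}$. For $t\ge T$,

$$
\|X(t)-\operatorname{sgn}g^*\|_2^2\le C\,\mathbb E\mathcal V(X(t))+C\,\mathbb P\big(\operatorname{sgn}X_0(t)\ne\operatorname{sgn}g_0^*\big).
$$

At $t=T$ the probability is $O(\ell^{-\alpha})$ by (18) and (19). Lemma 5 bounds both terms for all later times. Together with (18) and (19), this gives

$$
\sup_{t\ge0}\|X(t)-h(\tau(t)g^*)\|_2\le C\ell^{-\alpha} \tag{25}
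$$

for each of the three fields.

Our observables satisfy $|\Phi(y)-\Phi(y')|\le C(1+|y|+|y'|)|y-y'|$. We may therefore replace $X$ by $h(\tau g^*)$ in $\Phi$, with mean absolute error $C\ell^{-\alpha}$. By translation invariance the same is true inside a volume average. By (18) we may also replace $\tau$ by $\bar\tau=\min(\tau,\ell^\beta)$, for both $g^*$ and $g$.

The function $\Psi[y]=\Phi[h(\bar\tau y)]$ has $C^3$ norm at most $C\ell^{3\beta}$. So (16) replaces $g^*$ by $g$, with error $C\ell^{3\beta-1/2}$. This proves the bound on the classical ensemble in (7). It also proves the quantum bound, because the Gaussian addition in Proposition 1 changes the expectation of $\Phi$ by at most $\epsilon e^{C\ell}$.

For the single run, expand the square of $\langle\Psi[g^*]\rangle_V-\mathbb E\Psi[g]$ and apply (16) to each product of two translates. Gaussian interpolation bounds the covariance of two translates of $\Psi[g]$ at separation $x$ by $C\ell^{2\beta}\sum_{i,i'}K(x+x_i-x_{i'})$. Since $\sum_xK(x)\le C\ell$,

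$$
\mathbb E\big(\langle\Psi[g^*]\rangle_V-\mathbb E\Psi[g]\big)^2\le C\ell^{3\beta-1/2}+C\ell^{1+2\beta}/V .
$$

For $V\ge\ell^2$ this completes the proof. ∎

*Proof of the Corollary.* For $t\ge2t_*$, (18) allows us to replace $h(\tau g)$ by $\operatorname{sgn}g$. The periodic images in $K$ are exponentially small. Equation (8) then follows from the standard formulas for the mean and correlation of Gaussian signs.

For (9), write $g_0=b+g_+-g_-$ and $g_x=b+g_++g_-$, with independent centered Gaussians $g_\pm$. For $1\le x\le\ell$, their variances are $1+O(x^2/\ell^2)$ and $(x^2/4\ell^2)[1+O(x^2/\ell^2)]$, respectively. The two signs differ with probability

$$
\mathbb P(|b+g_+|<|g_-|)=\frac{x\,e^{-b^2/2}}{\pi\ell}\,[1+O(x/\ell)].
$$

The error $O(\ell^{-\alpha})$ from (7) is negligible against this for $x\gg\ell^{1-\alpha}$. ∎

## 7 Conclusion

The volume-averaged run of Ref. [3] was known numerically to match a classical ensemble. We have shown that at weak coupling it matches the full quantum theory, and that the sum of all quantum corrections stays small forever and in every large volume.

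The limit also refines the picture of the defects. The late-time correlator is the arcsine function (8), not the exponential which describes independently placed kinks. The source suppresses the kink density by $e^{-b^2/2}$, so the crossover occurs at $J\sim[\ln(1/\lambda)]^{-1/4}$. This is far below the value $J^*\propto\lambda^{-1/2}$ at which the second minimum of the potential disappears.

The result has definite limits. Convergence is logarithmic and the constants are not optimized, so it gives no numerical error bar at the coupling $\lambda=0.6$ of Ref. [3]. It concerns equal-time observables, one field component, $\gamma>0$ and a fixed lattice spacing. The lattice is essential for the freezing. The density (9) counts walls on scales above $\ell^{1-\alpha}$ and does not resolve closer kink–antikink pairs. Finally, the force $\xi$ depends on the exact state, so Proposition 1 is a tool for estimates and not a closed numerical scheme. Textures, which are not pinned, would need a replacement for Lemma 5.

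## Appendix A: Calculation of the quantum force

For finite $L$ the wave function stays in the Schwartz space. This follows from Kato's theory [19], applied to powers of $H(t)+{\rm const}$, whose domains do not depend on $t$. The manipulations below are therefore legitimate.

### A.1 Smoothed evolution equation

Let $\mathbf b=(w,\Delta u+m^2(u-u^3)+j-\gamma w)$ and $\partial=(\partial_u,\partial_w)$. The potential is quartic, so the Wigner equation terminates:

$$
\partial_tW+\partial\cdot(\mathbf bW)=-\frac{m^2\hbar_t^2}{4}\sum_xu_x\,\partial_{w_x}^3W .
$$

Under convolution with $\mathcal G_{2\Sigma}$, multiplication by $z=(u,w)$ becomes the operator $z+2\Sigma\partial$. Also $\partial_t\mathcal G_{2\Sigma}=\dot\Sigma:\partial\partial\,\mathcal G_{2\Sigma}$. With $\Lambda_x=2(\Sigma\partial)_{u_x}$ and $M=\dot\Sigma-A\Sigma-\Sigma A^T$, we obtain

$$
\partial_tQ+\partial\cdot(\mathbf bQ)=M:\partial\partial\,Q+m^2\sum_x\partial_{w_x}\Big[(u_x+\Lambda_x)^3-u_x^3-\frac{\hbar_t^2}{4}\partial_{w_x}^2(u_x+\Lambda_x)\Big]Q .
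$$

For $t<t_1$ we have $M=0$. For $t>t_1$ the matrix $M$ has nearest-neighbor range and entries $O(\hbar_t)$, and $M_{uu}=\dot\Sigma_{uu}-2\Sigma_{uw}=0$. The right side is thus a divergence in $w$ alone. This gives (13) with

$$
\xi_xQ=-(2M_{wu}\partial_uQ+M_{ww}\partial_wQ)_x-m^2\Big[(u_x+\Lambda_x)^3-u_x^3-\frac{\hbar_t^2}{4}\partial_{w_x}^2(u_x+\Lambda_x)\Big]Q . \tag{26}
$$

### A.2 Bound on the force

A sample of $Q$ can be written as $z=z^0+\eta$, where $z^0\sim Q^0$ and $\eta\sim\mathcal G_\Sigma$ are independent. For constant vectors $a_1,\dots,a_n$,

$$
\frac{\prod_i(a_i\cdot\partial)\,Q}{Q}(z)=\mathbb E[\mathcal H(\eta)\,|\,z],\qquad \mathcal H=\frac{\prod_i(a_i\cdot\partial)\,\mathcal G_\Sigma}{\mathcal G_\Sigma}.
$$

Here $\mathcal H$ is a Hermite polynomial with

$$
\|\mathcal H\|_p\le C_{n,p}\prod_i(a_i\cdot\Sigma^{-1}a_i)^{1/2}.
$$

The constant does not depend on the dimension of phase space.

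Let $s^2$ be the diagonal entry of $\Sigma_{uu}$. For the operator $\Lambda_x$ we have $a\cdot\Sigma^{-1}a=4s^2$. The same value holds for $\hbar_t\partial_{w_x}$, since a pure Gaussian state has $(\Sigma^{-1})_{ww}=4\Sigma_{uu}/\hbar_t^2$. Moreover $[\Lambda_x,u_x]=2s^2$, so

$$
(u+\Lambda)^3-u^3=3u^2\Lambda+3u\Lambda^2+\Lambda^3+6s^2(u+\Lambda).
$$

Apply Jensen's inequality to each term of (26), and use the independence of $u^0$ and $\eta$ together with $\|u^0\|_4\le\langle\hat u^4\rangle^{1/4}+Cs$. For example,

$$
\|u^2\Lambda Q/Q\|_2\le\|(u^0+\eta_u)^2\mathcal H(\eta)\|_2\le Cs\,(\|u^0\|_4^2+s^2).
$$

The terms containing $M$ have $a\cdot\Sigma^{-1}a\le C\hbar_t$. Altogether,

$$
\|\xi\|_2\le C\hbar_t^{1/2}\,\mathbf 1_{t>t_1}+Cs\big(\langle\hat u^4\rangle^{1/2}+s^2\big). \tag{27}
$$

It remains to bound the fourth moment. The quantum state is translation invariant, and

$$
\partial_t\langle\hat e-j\hat u\rangle=-\gamma\langle\hat w^2\rangle\le0 .
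$$

Hence $\langle\hat e\rangle$ and $\langle\hat u^4\rangle$ are bounded for all times, uniformly in $L$. For $t>t_1$ we have $s^2=\hbar_t/2$, and (27) gives the second line of (11).

For early times use the positive density $e_+=\frac12[w^2+(\nabla u)^2+m^2u^2]+\frac{m^2}4u^4$. It obeys

$$
\partial_t\langle\hat e_+\rangle=-\gamma\langle\hat w^2\rangle+m^2\langle\hat u\hat w+\hat w\hat u\rangle+j\langle\hat w\rangle\le C\langle\hat e_+\rangle+j^2 ,
$$

and initially $\langle\hat e_+\rangle\le C\epsilon^2$. Thus $\langle\hat u^4\rangle\le C\epsilon^2e^{Ct}$. With $s\le C\epsilon e^{Ct_1}$, (27) gives the first line of (11).

## Appendix B: Construction of the static barrier

Static sequences are orbits of the map

$$
\mathcal T(y,y')=\big(y',\,2y'-y+m^2(y'^3-y')\big),
$$

which is a polynomial automorphism of $\mathbb C^2$. The points $\pm(1,1)$ are saddles with multipliers $\mu^{\pm1}$, where $\mu>1$ and $\mu+\mu^{-1}=2+2m^2$.

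The unstable manifold of $(1,1)$ and the stable manifold of $(-1,-1)$ have the standard Poincaré parametrizations $p_u,p_s:\mathbb C\to\mathbb C^2$. These are injective holomorphic immersions, real on the real axis, which send $0$ to the respective saddle. They satisfy $\mathcal Tp_u(z)=p_u(\mu z)$ and $\mathcal Tp_s(z)=p_s(z/\mu)$. We normalize $p_u(\mu^s)=(y(s),y(s+1))$ so that $y(s)=1-\mu^s+O(\mu^{2s})$ as $s\to-\infty$. Then $\Delta y=\mathcal V'(y)$ for all real $s$, where $\Delta$ uses unit shifts.

We first show that $y(s)<-1$ for some $s$. Suppose instead that $y\ge-1$ everywhere.

### B.1 The profile would be monotone

The running minimum $\bar y(s)=\min_{s'\le s}y(s')$ is locally Lipschitz and nonincreasing, with a limit $y_\infty\in[-1,1)$. If $\bar y(s)=y(s')$ with $s'\le s$, then $\bar y(s\pm1)\le y(s'\pm1)$. Hence $d:=\mathcal V'(\bar y)-\Delta\bar y\ge0$. Shifting the integration variable gives

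$$
\int\bar y'\,\Delta\bar y\,ds=-\tfrac12\Big[(\bar y(s+1)-\bar y(s))^2\Big]_{-\infty}^{\infty}=0 .
$$

Therefore

$$
0\le\int d\,|\bar y'|\,ds=-\mathcal V(y_\infty)\le0 .
$$

So $y_\infty=-1$, and $d=0$ almost everywhere on the set where $\bar y'\ne0$.

For very negative $s_0$ we have $\bar y=y$ on $(-\infty,s_0]$. On any such half-line, $\bar y'\neq0$ almost everywhere by analyticity, so $d=0$ there by continuity. This says that $\bar y(s+1)=y(s+1)$ for $s\le s_0$. By induction $\bar y=y$ on the whole line, and $y$ decreases to $-1$.

### B.2 A monotone profile is impossible

This is a case of Ushiki's theorem [17], and we include the argument. Let $\Omega$ be the open set of $z\ne0$ near which $p_u=p_s\circ k$ for a holomorphic function $k$. For large real $z$, the forward orbit of $p_u(z)$ stays near $(-1,-1)$, so this point lies on the local stable manifold. By the identity theorem, $\Omega$ is nonempty. The function $k$ is unique, has no zeros, and satisfies $k(\mu z)=k(z)/\mu$.

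Let $z_n\in\Omega$ tend to a boundary point $z_0\ne0$. If $k(z_n)$ had a finite limit point, two smooth complex curve germs would meet in infinitely many points accumulating at $p_u(z_0)$. They would then coincide, which would put $z_0$ in $\Omega$. Hence $|k(z_n)|\to\infty$.

The function $1/(zk(z))$, extended by zero outside $\Omega$, is thus continuous on $\mathbb C\setminus\{0\}$ and invariant under $z\mapsto\mu z$. Its modulus attains a positive maximum in $\Omega$. By the maximum principle it is a nonzero constant on that component, which can therefore have no boundary point in $\mathbb C\setminus\{0\}$. So $k={\rm const}/z$ everywhere, and the nonconstant entire map $p_u$ tends to $(-1,-1)$ at infinity. This contradicts Liouville's theorem. Hence $y(s)<-1$ for some $s$.

### B.3 The barrier

The diagonal is transverse to the stable manifold at $(1,1)$. By the inclination lemma, its forward images accumulate at every point of the unstable manifold. There is consequently a static sequence with $B_0=B_1>0$ that takes a value below $-1$ at a positive index. Let $n+1$ be the first such index.

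A static sequence with $B_x\ge1$ and $B_x\ge B_{x-1}$ is nondecreasing from $x$ onward. It follows that $B_x<1$ for $0\le x\le n+1$. Finally, $B_{1-x}=B_x$ by reflection symmetry. The restriction to $I=\{-n,\dots,n+1\}$ proves Lemma 4. ∎
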